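\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Schur's exponent conjecture --- the counterexample of exponent $9$ by
hand, and a partial result in exponent $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Schur's exponent conjecture asserts that the exponent of a finite group
annihilates its Schur multiplier. Bayes, Kautsky and Wamsley \cite{bkw}
disproved it with a group of exponent 4. The first counterexamples of odd
order are due to Vaughan-Lee \cite{vl1}, who later found further examples for
the primes 2, 3 and 5 \cite{vl2}. In the other direction, Xing and Zheng
\cite{xz} prove the conjecture for $p$-groups of class at most $2p-2$ when $p$
is odd. As far as I know, every counterexample of odd order has so far depended
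on machine computation.

The two examples in \cite{vl1} are defined as follows. Let $F$ be free on
$a,b,c,d$, write $[x,y]=x^{-1}y^{-1}xy$, and put $z=[b,a][c,d]$. Let $R_G$ be
the normal closure of $z$, all fifth powers and $\gamma_{10}(F)$. Let $R_A$ be
the normal closure of $z,a^3,b^3,c^3,d^3$, all ninth powers and
$\gamma_{10}(F)$. Put $G=F/R_G$ and $A=F/R_A$. The multiplier of $F/R$ is
$(R\cap F')/[R,F]$, so $z$ defines an element of both $M(G)$ and $M(A)$.
Vaughan-Lee's theorem is that these multipliers have exponents 25 and 27. His
proof computes the order of $z$ in groups of orders $5^{13330}$ and
$3^{37170}$.

This note gives a short proof, with no computer calculation, of the half of the
theorem that concerns $A$.

\begin{theorem}\label{thA}
The group $A$ has exponent $9$, and $M(A)$ has exponent $27$.
\end{theorem}

\textbf{For $G$ the note falls short of Vaughan-Lee's theorem.} What I can
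prove by hand is the following.

\begin{theorem}\label{thG}
The derived group of $F/[R_G,F]$ has exponent $25$. In particular the exponent
of $M(G)$ divides $25$.
\end{theorem}

The missing step is that $z^5\notin[R_G,F]$, and the only proof of this that I
know is still the computation in \cite{vl1}. Nor do I recover the orders of $G$
and $A$ computed there. On the other hand, the proof of Theorem \ref{thA}
adapts to give counterexamples for every odd prime.

\begin{theorem}\label{thq}
Let $q=p^k$, where $p$ is an odd prime and $k\geq2$. The largest quotient of
$\langle a,b,c,d\mid[b,a]=[d,c]\rangle$ of exponent $q$ and class at most $q$
has a multiplier whose exponent is divisible by $pq$.
\end{theorem}

The idea is to start with a group of $3\times3$ matrices in which $z$ is
central of order $pq$. The $q$th powers in this group are not quite central. We
reproduce the same error in unitriangular groups over $\F_p$ in which $z=1$,
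and then cancel one error against the other. Unitriangular representations with
a prescribed superdiagonal are familiar from Dwyer's work on Massey products
\cite{dwyer}. The upper bounds use a standard descending induction, as in
\cite[Section 4]{vl2} and \cite{xz}. No result of these papers is assumed.

Sections 2 and 3 prove Theorem \ref{thG}. Theorem \ref{thA} is proved in
Section 4, and Theorem \ref{thq} in Section 5. Throughout, $E_{ij}$ denotes a
matrix unit.

\section{The order of $[b,a]$ in prime exponent}

The next lemma was obtained by computer for $p=5,7$, and predicted for larger
primes, in \cite{vl2}.

\begin{lemma}\label{two}
For every prime $p\geq5$ there is a finite group $\langle a,b\rangle$ of class
at most $2p$ in which all $p$th powers are central and $[b,a]$ has order $p^2$.
\end{lemma}

\begin{proof}
Let $C$ be the quotient of $\F_p[s_1,\ldots,s_p]$ by the ideal generated by the
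elementary symmetric polynomials $e_1,\ldots,e_p$ and the monomials of degree
$p+1$. Put $s_0=s_p$, and define matrices over $C$, indexed by $0,\ldots,p$, by
\[
a=1+\sum_{i=1}^pE_{i-1,i},\qquad b=1+\sum_{i=0}^ps_iE_{ii}.
\]
Give $s_i$ degree 1 and $E_{ij}$ degree $j-i$. The algebra of upper triangular
matrices vanishes above degree $2p$, and $a-1$ and $b-1$ have degree 1. So
$\langle a,b\rangle$ is a finite group of class at most $2p$.

Let $1+X$ belong to this group. The diagonal entries of $X$ are $f(s_i)$, for
some polynomial $f$ with $f(0)=0$. The elementary symmetric functions of
$f(s_1),\ldots,f(s_p)$ vanish in $C$, so the top left and bottom right
$p\times p$ blocks of $X$ both have characteristic polynomial $t^p$. By the
Cayley--Hamilton theorem $X^p$ is a multiple of $E_{0p}$. Since $s_0=s_p$, it
follows that $(1+X)^p=1+X^p$ is central.

The matrix $[b,a]-1=(ab)^{-1}(ba-ab)$ is strictly upper triangular, and its
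$(i-1,i)$ entry is a unit times $s_{i-1}-s_i$. So $[b,a]^p-1$ is a unit times
$\Delta E_{0p}$, where
\[
\Delta=(s_0-s_1)(s_1-s_2)\cdots(s_{p-1}-s_p).
\]
It remains to show that $\Delta\neq0$ in $C$.

Suppose that $\Delta=\sum e_jh_j$, with $h_j$ homogeneous of degree $p-j$.
Evaluate at an ordering $w=(w_1,\ldots,w_p)$ of the elements of $\F_p$. As
$\prod(t-w_i)=t^p-t$, only the term $j=p-1$ survives. Hence there are constants
$c_i$ with $\Delta(w)=\sum c_iw_i$ for every ordering $w$. Now $\Delta$ is
invariant under cyclic shifts, so $\sum(c_{i+1}-c_i)w_i=0$ for every $w$, with
indices read modulo $p$. Interchanging two entries of $w$ shows that all the
differences $c_{i+1}-c_i$ are equal, say $c_i=c_0+\kappa i$. Taking $w_i=i$ we
obtain
\[
-1=\Delta(w)=c_0\sum_{i\in\F_p}i+\kappa\sum_{i\in\F_p}i^2.
\]
Both sums vanish when $p\geq5$, a contradiction.
\end{proof}

\section{The group $F/[R_G,F]$}

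Map $F$ to the group of Lemma \ref{two}, with $p=5$, by sending $a,b,c,d$ to
$a,b,a,b$. Then $z$ maps to 1, and $R_G$ maps into the centre. So $[b,a]$ has
order at least 25 in $F/[R_G,F]$.

For upper bounds we use the Hall--Petrescu formula \cite[III.9.4]{huppert}: in
any group,
\[
x^ny^n=(xy)^nc_2^{\binom n2}c_3^{\binom n3}\cdots c_n
\quad\text{for some }c_j\in\gamma_j(\langle x,y\rangle).
\]

\begin{lemma}\label{upper}
Let $T$ be a group in which all $n$th powers are central, and let $i\geq2$. If
$\gamma_{j(i-1)+1}(T)$ has exponent dividing $\binom nj$ for $2\leq j\leq n$,
then $\gamma_i(T)$ has exponent dividing $n$.
\end{lemma}

\begin{proof}
Let $x\in\gamma_{i-1}(T)$ and $y\in\gamma_i(T)$. Then
$\gamma_j(\langle x,y\rangle)\leq\gamma_{j(i-1)+1}(T)$ for $j\geq2$, so
$(xy)^n=x^ny^n$. In particular the $n$th power map is a homomorphism on
$\gamma_i(T)$. It kills each generator $y=[x,t]$, since
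$(xy)^n=(x^t)^n=x^n$.
\end{proof}

Let $T=F/[R_G,F]$, so that $\gamma_{11}(T)=1$. Applying the lemma with $n=5$
and $i=10,9,\ldots,3$ in turn shows that $\gamma_3(T)$ has exponent dividing 5.
Since 5 divides $\binom{25}{j}$ for $2\leq j\leq9$, we can then apply it with
$n=25$ and $i=2$. This proves Theorem \ref{thG}.

\section{A quotient of $F/[R_A,F]$}

We first describe the cancellation, in a form that will also serve in Section
5. Let $q$ be a power of a prime $p$, and let $S$ be a subset of $F$. Let $R$
be the normal closure of $z$, $S$, all $q$th powers and $\gamma_{q+1}(F)$.
Regard $V=F/F^pF'$ as a vector space over $\F_p$, with coordinate functions
$x_a,x_b,x_c,x_d$. Functions on $V$ are also viewed as functions on $F$. For
linear forms $\ell,m$ on $V$ put
\[
(\ell\wedge m)(x,y)=\ell(x)m(y)-\ell(y)m(x).
\]
In a product such as $P\cdot(\ell\wedge m)$, the factor $P$ is always evaluated
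at the first argument $x$.

Let $U$ be the group of upper unitriangular matrices over $\F_p$ indexed by
$0,\ldots,q+1$. It has class $q+1$. Call a homomorphism $\theta:F\to U$
\emph{admissible} if it kills $z$ and $S$. The $(i-1,i)$ entry of $\theta(g)$
is a linear form $\ell_i(g)$. If $\theta(g)=1+X$ and $\theta(h)=1+Y$, then
$\theta(g^q)=1+X^q$, and so
\[
\theta([g^q,h])=1+X^qY-YX^q=1+f_\theta(g,h)E_{0,q+1},
\]
where
\begin{equation}\label{ftheta}
f_\theta=\ell_2\ell_3\cdots\ell_q\cdot(\ell_1\wedge\ell_{q+1}).
\end{equation}
Call a function $V\times V\to\F_p$ \emph{attainable} if it is a linear
combination of functions $f_\theta$ with $\theta$ admissible.

\begin{lemma}\label{cancel}
Let $\varphi$ map $F$ onto a group $H$ of class at most $q+1$, with
$\varphi(S)$ central and $\varphi(z)$ central of order $pq$. Suppose that
\[
\varphi([g^q,h])=\varphi(z)^{qf(g,h)}\qquad(g,h\in F)
\]
for some attainable $f$. Then $z^q\notin[R,F]$.
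\end{lemma}

\begin{proof}
Write $f=\sum_{j=1}^n\lambda_jf_{\theta_j}$, and map $F$ to $H\times U^n$ by
$(\varphi,\theta_1,\ldots,\theta_n)$. The elements
\[
\bigl(\varphi(z)^{q\sum\lambda_jt_j},\;1+t_1E_{0,q+1},\;\ldots,\;
1+t_nE_{0,q+1}\bigr)\qquad(t_j\in\F_p)
\]
form a central subgroup $D$, which contains the image of every $[g^q,h]$. The
images of $z$, $S$ and $\gamma_{q+1}(F)$ are central. So $[R,F]$ maps into $D$.
But $z^q$ maps to $(\varphi(z)^q,1,\ldots,1)$, which is not in $D$.
\end{proof}

For the rest of this section $p=3$, $q=9$ and $S=\{a^3,b^3,c^3,d^3\}$, so that
$R=R_A$. Put
\[
\alpha=x_a+x_c,\qquad\beta=x_b+x_d,\qquad\mu=x_c+x_d.
\]

\medskip\noindent\emph{The homomorphism $\varphi$.}
Let $\zeta$ be a primitive cube root of unity, let $\pi=1-\zeta$, and let
$O=\Z[\zeta]/(\pi^5)$. As 3 is a unit times $\pi^2$, we have $9\neq0$ and
$9\pi=27=0$ in $O$. Let $\varphi$ send $a,b,c,d$ to the matrices
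\[
\begin{pmatrix}1&0&0\\0&\zeta&0\\0&0&1\end{pmatrix},\quad
\begin{pmatrix}1&1&0\\0&\zeta&0\\0&0&1\end{pmatrix},\quad
\begin{pmatrix}1&0&0\\0&\zeta&1\\0&0&1\end{pmatrix},\quad
\begin{pmatrix}1&1&0\\0&\zeta&1\\0&0&1\end{pmatrix}
\]
over $O$, and let $H=\varphi(F)$. The identity $[y,x]=1+(xy)^{-1}(yx-xy)$ gives
\[
\varphi([b,a])=1-\pi E_{12},\qquad\varphi([d,c])=1-\pi E_{12}+E_{13}.
\]
So $\varphi(z)=1-E_{13}$, which is central of order 27. In general
\[
\varphi(g)=\begin{pmatrix}1&u&w\\0&\eta&v\\0&0&1\end{pmatrix},\qquad
\eta=\zeta^{\alpha(g)+\beta(g)},\qquad
u\equiv\beta(g),\ v\equiv\mu(g)\pmod\pi.
\]
Elements of $H'$ have $\eta=1$. Commuting such an element with any element of
$H$ multiplies $u$ and $v$ by multiples of $\pi$. So $\gamma_7(H)$ is central,
and $H$ has class at most 7.

If $\eta\neq1$ then $1+\eta+\eta^2=0$, so $\varphi(g)^3\in1+OE_{13}$ is
central. This applies to $a,b,c,d$. If $\eta=1$ then
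\[
\varphi(g)^9=1+9\bigl(uE_{12}+vE_{23}+(w+4uv)E_{13}\bigr).
\]
Since $9\pi=0$, the commutator of this matrix with $\varphi(h)$ depends only on
the entries of $\varphi(g)$ and $\varphi(h)$ modulo $\pi$, and it equals
$1+9(\beta\wedge\mu)(g,h)E_{13}$. So in both cases
$\varphi([g^9,h])=\varphi(z)^{9f(g,h)}$, where
\[
f=\bigl(1-(\alpha+\beta)^2\bigr)\cdot(\mu\wedge\beta).
\]
Note also that the top left $2\times2$ blocks, read modulo 9, form a quotient
of $A$ in which $a^{-1}b$ has order 9. So $A$ has exponent exactly 9.

We must show that $f$ is attainable. Write $V=V_1\oplus V_2$, where $V_1$ is
spanned by $a,b$ and $V_2$ by $c,d$. We first match $f(x,y)$ for
$x\in V_1\cup V_2$, and then correct it at the other points one pair $\pm x$ at
a time.

\medskip\noindent\emph{Points in $V_1\cup V_2$.}
Let $w_1w_2\ldots w_{10}$ be one of the four words
\[
c\,(cdcdcdcd)\,d,\quad c\,(cdccdcdc)\,d,\quad
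d\,(dcdcdcdc)\,d,\quad d\,(dccdcdcc)\,d.
\]
Let $U$ act on row vectors, with basis $e_0,\ldots,e_{10}$, and put
\[
\theta(c)=1+\sum_{w_i=c}E_{i-1,i},\qquad
\theta(d)=1+\sum_{w_i=d}E_{i-1,i}.
\]
These have order 3, since no letter occurs three times in succession. Since
$w_1=w_2$, both $\theta(cd)$ and $\theta(dc)$ send $e_0$ to $e_0+e_1$. Hence
$\theta([d,c])$ fixes $e_0+e_1$.

Let $\theta(a)$ and $\theta(b)$ fix $e_0+e_1$, and agree with $\theta(c)$ and
$\theta(d)$ respectively on $\langle e_1,\ldots,e_{10}\rangle$. They lie in
$U$, have order 3, and have $(0,1)$ entry zero. Also
$\theta([b,a])=\theta([d,c])$, as both sides agree on $e_0+e_1$ and on
$\langle e_1,\ldots,e_{10}\rangle$. So $\theta$ is admissible.

Here $\ell_1=x_{w_1}$, and for $i>1$ the form $\ell_i$ is $\alpha$ or $\beta$
according as $w_i$ is $c$ or $d$. By (\ref{ftheta}) the four words give
\[
\alpha^4\beta^4(x_c\wedge\beta),\quad\alpha^5\beta^3(x_c\wedge\beta),\quad
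\alpha^4\beta^4(x_d\wedge\beta),\quad\alpha^5\beta^3(x_d\wedge\beta).
\]
Therefore $f_0=(\alpha^5\beta^3-\alpha^4\beta^4)\cdot(\mu\wedge\beta)$ is
attainable. Its first factor is 1 if $\alpha=-\beta\neq0$, and 0 otherwise. The
forms $\alpha$ and $\beta$ do not both vanish at any nonzero point of
$V_1\cup V_2$. So $f(x,y)=f_0(x,y)$ whenever $x\in V_1\cup V_2$.

\medskip\noindent\emph{The remaining points.}
Fix $\xi=\xi_1+\xi_2$ with $0\neq\xi_i\in V_i$. Say that a linear form has type
1 if it vanishes on $V_2$, and type 2 if it vanishes on $V_1$. Let
$u_1,u_2,u_3$ be the three forms of type 1 that take the value 1 at $\xi$, and
let $v_1,v_2,v_3$ be the three of type 2. For any $\ell$ of type 1 and $m$ of
type 2, let $\ell_1,\ldots,\ell_{10}$ be either of the sequences
\begin{gather*}
\ell,\ v_1,v_1,u_1,u_1,v_2,u_2,v_3,u_3,\ m;\\
\ell,\ v_1,v_1,u_1,v_2,v_2,u_2,v_3,u_3,\ m.
\end{gather*}
Put $\theta(s)=1+\sum\ell_i(s)E_{i-1,i}$ for $s=a,b,c,d$. Adjacent forms of the
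same type are equal, so $\theta([b,a])=\theta([d,c])=1$. No three consecutive
forms have the same type, so $\theta(s)^3=1$. Thus $\theta$ is admissible.

The kernels of $u_1,u_2,u_3$ on $V_1$ are the three lines other than
$\langle\xi_1\rangle$, and similarly for $V_2$. So $\ell_2\cdots\ell_9$
vanishes except at the points $\varepsilon_1\xi_1+\varepsilon_2\xi_2$ with
$\varepsilon_i=\pm1$. At these points it equals 1 for the first sequence and
$\varepsilon_1\varepsilon_2$ for the second. Adding the two, we see that
$\delta\cdot(\ell\wedge m)$ is attainable, where $\delta$ is the characteristic
function of $\{\xi,-\xi\}$.

As $\ell$ and $m$ vary, the forms
$(\ell\wedge m)(\xi,\cdot)=\ell(\xi)m-m(\xi)\ell$ span all the linear forms that
vanish at $\xi$. One such form is $(f-f_0)(\xi,\cdot)$. All our functions are
odd in the first argument, so $\delta\cdot(f-f_0)$ is attainable. Summing over
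the pairs $\pm\xi$ shows that $f-f_0$ is attainable, and hence so is $f$. By
Lemma \ref{cancel},
\[
z^9\notin[R_A,F].
\]

\medskip\noindent\emph{The upper bound.}
Let $T=F/[R_A,F]$, so that $\gamma_{11}(T)=1$. If $x\in\gamma_9(T)$ and $s$ is
one of $a,b,c,d$, then $[x,s]^3=[x,s^3]=1$. So $\gamma_{10}(T)$ has exponent
dividing 3. Since $9\mid\binom92$ and $3\mid\binom93$, Lemma \ref{upper} with
$n=9$ and $i=9,8,\ldots,4$ shows that $\gamma_4(T)$ has exponent dividing 9.
Finally
\[
27\mid\tbinom{27}{2},\qquad 9\mid\tbinom{27}{j}\ \ (3\leq j\leq8),\qquad
3\mid\tbinom{27}{9},
\]
so the lemma applies with $n=27$, first for $i=3$ and then for $i=2$. Thus
$T'$ has exponent dividing 27. It contains $M(A)$, and $z^9\neq1$ in $M(A)$.
This proves Theorem \ref{thA}.

\section{Other exponents}

To prove Theorem \ref{thq}, use Lemma \ref{cancel} with $S$ empty. Let
$\varphi$ send $a,b,c,d$ to the $3\times3$ matrices $1+E_{12}$, $1+E_{23}$, 1,
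1 over $\Z/pq\Z$. Put $\omega_1=x_a\wedge x_b$ and $\omega_2=x_c\wedge x_d$.
Then $\varphi(z)=1-E_{13}$ is central of order $pq$, and
$\varphi([g^q,h])=\varphi(z)^{-q\omega_1(g,h)}$. The multiplier of a finite
$p$-group is a $p$-group, so it suffices to show that $\omega_1$ is attainable.

For $1\leq r\leq q$ put
\[
\theta(a)=1+\sum_{i\leq r}E_{i-1,i},\qquad
\theta(b)=1+\sum_{i>r}E_{i-1,i}.
\]
Then $\theta([b,a])=1-\theta(a)^{-1}E_{r-1,r+1}$, which is the conjugate of
$1-E_{r-1,r+1}$ by $\theta(a)$. Let $u$ and $v$ be the conjugates of
$1+E_{r-1,r}$ and $1+E_{r,r+1}$ by $\theta(a)$. They generate a group of class
2, and $[v,u]=\theta([b,a])$. So $\theta$ is admissible if
$(\theta(c),\theta(d))$ is any one of
\[
(u,v),\quad(u^{-1},v^{-1}),\quad(v,u^{-1}),\quad(v^{-1},u).
\]
In each case $\ell_i=x_a$ for $i<r$ and $\ell_i=x_b$ for $i>r+1$. The sum of
$\ell_r(x)\ell_{r+1}(y)$ over the four cases is $4x_ay_b+2\omega_2(x,y)$.
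Summing (\ref{ftheta}) over the four cases, for $r=1,p,q$ in turn, gives the
attainable functions
\[
x_b^{q-1}(4\omega_1+2\omega_2),\qquad
4x_a^{p-1}x_b^{q-p}\omega_1,\qquad
x_a^{q-1}(4\omega_1+2\omega_2).
\]

Next let $\ell_1,\ldots,\ell_{q+1}$ be $x_c,x_a,\ldots,x_a,x_d$, and put
$\theta(s)=1+\sum\ell_i(s)E_{i-1,i}$ for $s=a,b,c,d$. This kills both $[b,a]$
and $[d,c]$, so $x_a^{q-1}\omega_2$ is attainable. In the same way
$x_b^{q-1}\omega_2$ is attainable. As $p$ is odd, it follows that
\[
\bigl(x_a^{q-1}+x_b^{q-1}-x_a^{p-1}x_b^{q-p}\bigr)\,\omega_1
\]
is attainable. Each exponent here is a positive multiple of $p-1$, so the first
factor is 1 unless $x_a=x_b=0$. The function is therefore $\omega_1$, and
Theorem \ref{thq} follows.

The last step needs $q>p$. So the argument says nothing about $G$, or about
Havas's conjecture \cite[Section 5]{vl1} that the analogue of $G$ with exponent
$p$ and class $2p-1$ is a counterexample for every $p\geq5$.

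\end{document}
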